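# Boxicity is NP-complete on graphs of bounded bandwidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adiga, Chitnis and Saurabh conjectured in 2010 that computing boxicity is NP-complete on graphs of bounded treewidth. Bruhn, Chopin, Joos and Schaudt strengthened the conjecture to bounded bandwidth. We prove both conjectures. For every fixed $d\ge3$, deciding whether a graph has boxicity at most $d$ is NP-complete on graphs of bandwidth $O(d)$. For $d\le2$ we show that the problem is polynomial on graphs of bounded bandwidth. We also prove that computing order dimension is NP-hard for posets of height two whose cover graphs have bounded bandwidth.

## 1. Introduction

The *boxicity* $\operatorname{box}(G)$ of a graph $G$ is the least $d$ such that $G$ is the intersection graph of closed axis-parallel boxes in $\mathbb R^d$. A graph has *bandwidth* at most $b$ if its vertices can be ordered so that adjacent vertices are at most $b$ positions apart. Such a graph has treewidth and pathwidth at most $b$, and maximum degree at most $2b$.

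### Previous results

Deciding $\operatorname{box}(G)\le d$ is NP-complete for every fixed $d\ge2$ (Yannakakis [15], Kratochvíl [13]). Chandran and Sivadasan [6] proved $\operatorname{box}(G)\le \operatorname{tw}(G)+2$, which makes treewidth a natural parameter for the problem.

Boxicity is fixed-parameter tractable in each of the following parameters:

- vertex cover number (Adiga, Chitnis and Saurabh [2]);
- twin cover number (Ganian [10]);
- cluster vertex deletion number (Bruhn, Chopin, Joos and Schaudt [4]);
- treedepth (Depian, Ganian, Greilhuber, Gründel and Wietheger [7]).

On graphs of bounded pathwidth it can be approximated with additive error 1 in linear time [4].

NP-completeness was conjectured for bounded treewidth in [2] and for bounded bandwidth in [4]. Both statements are still recorded as conjectures in [7] (October 2026). As evidence, [4] constructs graphs of bounded bandwidth and boxicity 2 such that, in every representation by rectangles, one of the two projections has linear treewidth. To my knowledge, no hardness result for bounded treewidth was known.

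Deciding whether a poset of height two has dimension at most $k$ is NP-complete for every $k\ge3$ [15, 8]. Dimension is bounded in terms of the height and the treewidth of the cover graph [12]. I know of no earlier hardness result for cover graphs of bounded treewidth.

### New results

**Theorem 1.** For every fixed $d\ge3$, deciding whether $\operatorname{box}(G)\le d$ is NP-complete on graphs of bandwidth at most $800d$, even if an ordering witnessing this bound is given.

This proves both conjectures. Unless P = NP, the additive error in the algorithm of [4] cannot be removed, and the algorithm of [7] for boxicity cannot be extended from treedepth to pathwidth. The next theorem shows that the condition $d\ge3$ is sharp, since the case $d=1$ is interval graph recognition.

**Theorem 2.** For fixed $w$ and $\Delta$, one can decide in polynomial time whether a graph of treewidth at most $w$ and maximum degree at most $\Delta$ has boxicity at most 2.

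**Theorem 3.** For every fixed $d\ge3$, deciding whether a poset has dimension at most $2d$ is NP-complete on posets of height two whose cover graphs have bandwidth at most $1600d+1$.

### Method

The starting point is the argument by which Chandran, Francis and Mathew [5] showed that chordal bipartite graphs have unbounded boxicity. They find a coordinate in which every vertex of a large set has neighbours on both sides of one gap. All these vertices cover the gap, so that coordinate separates none of them. The remaining coordinates must therefore represent the set on their own.

In [5] this step is repeated until no coordinates are left. We use it to remove exactly $d-1$ coordinates from each of four vertex sets, leaving the same coordinate for all four. In that coordinate, vertices that are far apart in the graph compete for space, and we encode a packing problem.

The one-dimensional packing gadget is modelled on the reduction of Bodlaender and de Fluiter [3] for intervalizing coloured graphs. The main new ingredient is a scaffold that removes the other coordinates, has bounded bandwidth, and fits in $\mathbb R^d$.

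## 2. Facts about intervals

Write $l(I)$ and $r(I)$ for the ends of an interval, and $I<J$ if $r(I)<l(J)$. We use the following observation throughout.

**Gap principle.** If $I<J$, then every interval meeting both $I$ and $J$ contains every point between them.

In a box representation, let $\sigma(u,v)$ be the set of coordinates in which the intervals of $u$ and $v$ are disjoint.

**Lemma 4.** If each of $u,u'$ is adjacent to each of $v,v'$, then $\sigma(u,u')\cap\sigma(v,v')=\emptyset$.

*Proof.* In a coordinate separating $u$ from $u'$, both $v$ and $v'$ cover the gap. ∎

A *chain* is a sequence of intervals $I_0,\dots,I_s$ in which consecutive intervals meet and intervals two positions apart are disjoint.

**Lemma 5.** After possibly reflecting the line, a chain satisfies $I_i<I_j$ whenever $j\ge i+2$.

*Proof.* Reflect so that $I_0<I_2$. If $I_{i-1}<I_{i+1}$, then
$$l(I_i)\le r(I_{i-1})<l(I_{i+1}).$$
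If $I_{i+2}$ exists, then $l(I_{i+1})\le r(I_{i+2})$, which rules out $I_{i+2}<I_i$. By induction, $I_i<I_{i+2}$ for all $i$, and $l(I_1)<l(I_2)<\cdots$. Thus $r(I_i)<l(I_{i+2})\le l(I_j)$ for $j\ge i+2$. ∎

## 3. The construction

Fix $d\ge3$. We reduce from 3-Partition. The input consists of positive integers $B,s_1,\dots,s_n$, where $n=3m$, $\sum s_i=mB$ and $B/4<s_i<B/2$. The question is whether the $s_i$ can be divided into $m$ classes, each of sum $B$. Every such class is necessarily a triple. The problem is NP-complete even when the numbers are written in unary [11].

By scaling, assume that $B$ and all $s_i$ are multiples of 8. Put
$$P=B+6,\qquad L=mP,$$
$$t_0=6,\qquad t_1=t_0+L+4,\qquad t_{i+1}=t_i+s_i+2\quad(1\le i<n),$$
$$M=t_n+s_n+4,\qquad K=8L+M+20.$$

The graph has two kinds of vertices, *scaffold boxes* and *pieces*. Each vertex has a *model box* in $\mathbb R^d$ and an integer *layer*. The *cross-section* of a box is its projection to the first two coordinates. Distances in that plane are $\ell_\infty$-distances.

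### 3.1 The scaffold

Let $\varphi(y)$ be the distance from $y\in\mathbb R$ to $2M\mathbb Z$. This function is 1-Lipschitz.

A *node* is a point $p=(p_1,p_2)\in\mathbb Z^2$ with
$$|p_1|,|p_2|\le2M+1\quad\text{and}\quad \varphi(p_1)=\varphi(p_2).$$
The last condition says that $p_1\equiv\pm p_2\pmod{2M}$. The *layer* of $p$ is $\varphi(p_1)\in\{0,\dots,M\}$. Each layer has at most 36 nodes.

A node is *inner* if $|p_1|,|p_2|\le2M$. The inner nodes are the lattice points on the two diagonals of $[-2M,2M]^2$ and on the diamond $|p_1|+|p_2|=2M$. They are connected under steps of length 1.

For a node $p$ of layer $t$, start with the box
$$[p_1-3,p_1+3]\times[p_2-3,p_2+3]\times[-K,K]^{d-2}.$$
The *scaffold boxes of type $k$ at $p$* are obtained by replacing its $k$-th factor as follows. All of them have layer $t$.

| type | name | new $k$-th factor |
|---|---|---|
| $k=1,2$ | $Y_k(p)$ | $[p_k-\frac12,\ p_k+\frac12]$ |
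| $3\le k\le d$ | $A_k^-(p)$ | $[-K+t,\ -K+t+1]$ |
| $3\le k\le d$ | $C_k(p)$ | $[-K+t+1,\ K-t-1]$ |
| $3\le k\le d$ | $A_k^+(p)$ | $[K-t-1,\ K-t]$ |

There are $3d-4$ scaffold boxes at each node. They have the following property.

**(S)** Scaffold boxes of different types at nodes at distance at most 3 intersect.

Indeed, in each coordinate at least one of the two boxes keeps its original factor, and that factor meets the factor of the other box.

### 3.2 The pieces

Each piece has a colour (north, south, east or west), a layer and an interval. The pieces form $n+1$ *groups*. One group, the *track*, consists of all $c_k$, $e_j$ and $g_h$. For $1\le i\le n$, the group called *item $i$* consists of all $b_{i,k}$ and $f_{i,j}$.

| piece | range | colour | layer | interval |
|---|---|---|---|---|
| $c_k$ | $-4\le k\le2L+4$ | south | $t_0+\lfloor k/2\rfloor$ | $[4k-2,4k+2]$ |
| $e_j$ | $-1\le j\le L+1$ | west for even $j$, east for odd $j$ | $t_0+j$ | $[8j-7,8j+7]$ |
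| $g_h$ | $0\le h\le m$ | north | $t_0+hP$ | $[8hP-1,8hP+1]$ |
| $b_{i,k}$ | $0\le k\le2s_i$ | north | $t_i+\lfloor k/2\rfloor$ | $[4k-2,4k+2]$ |
| $f_{i,j}$ | $0\le j\le s_i$ | west for even $j$, east for odd $j$ | $t_i+j$ | $[8j-\frac12,8j+\frac12]$ |

There are two exceptions: the interval of $g_0$ is extended to $[-K,1]$, and that of $g_m$ to $[8L-1,K]$.

All these intervals lie in $[-K,K]$, and all these layers lie in $[4,M-4]$. Each layer has at most four pieces. Layers of pieces in different groups differ by at least 2.

Put
$$I_t=[-t-\tfrac12,\ t+\tfrac12],\qquad J_t=[t-\tfrac12,\ 2M-t+\tfrac12].$$
A piece of layer $t$ has the following cross-section.

| north | south | east | west |
|---|---|---|---|
| $I_t\times J_t$ | $I_t\times(-J_t)$ | $J_t\times I_t$ | $(-J_t)\times I_t$ |

Its model box is the product of its cross-section, its interval (in coordinate 3), and $[-K,K]^{d-3}$.

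We have $\varphi\le t+\frac12$ on $I_t$ and $\varphi\ge t-\frac12$ on $\pm J_t$. Also, $I_t$ meets $\pm J_{t'}$ exactly when $t'\le t+1$. These observations give three facts.

**(R1)** All cross-sections of one colour contain a common point that lies in no cross-section of another colour. These points are $(0,\pm M)$ and $(\pm M,0)$. Cross-sections of opposite colours are disjoint. Cross-sections of perpendicular colours meet exactly when their layers differ by at most 1.

**(R2)** The nodes in the cross-section of a piece are exactly the four nodes at distance $\frac12$ inside its corners. For a north piece of layer $t$, they are $(\pm t,t)$ and $(\pm t,2M-t)$.

**(R3)** If a scaffold box meets a piece, their layers differ by at most 3.

For (R3), a common point of the two cross-sections is within distance 3 of the node. The two bounds on $\varphi$ then show that the layers, which are integers, differ by at most $3\frac12$.

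### 3.3 The graph

Two vertices of $G$ are adjacent if their model boxes intersect, **except that pieces of different groups are never adjacent**. The graph has $O(dM)$ vertices and can be built in polynomial time.

**Lemma 6.** Ordering the vertices of $G$ by layer gives bandwidth at most $800d$.

*Proof.* Adjacent scaffold boxes have nodes at distance at most 6, so their layers differ by at most 6. Edges between the scaffold and the pieces are covered by (R3).

The only adjacent pieces of equal colour are the pairs $c_k,c_{k+1}$ and $b_{i,k},b_{i,k+1}$. Together with (R1), this shows that the layers of adjacent pieces differ by at most 1.

Each layer has at most $36(3d-4)+4\le108d$ vertices. The bandwidth is therefore at most $7\cdot108d\le 800d$. ∎

## 4. From a partition to a representation

The last assertion of the next proposition is needed only for Theorem 3.

**Proposition 7.** If the 3-Partition instance has a solution, then $G$ has a representation by full-dimensional boxes in $\mathbb R^d$. Moreover, no box of this representation contains another.

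*Proof.* Number the triples $h=0,\dots,m-1$. If triple $h$ consists of the items $i,i',i''$, set
$$a_i=hP+1,\qquad a_{i'}=a_i+s_i+2,\qquad a_{i''}=a_{i'}+s_{i'}+2.$$
These numbers are odd, and $a_{i''}+s_{i''}=(h+1)P-1$.

Translate all model boxes of each item $i$ by $8a_i$ in coordinate 3. Leave the track and the scaffold in place. Intersections within a group, within the scaffold, and between the track and the scaffold do not change.

Before and after the translation, the interval of every item piece lies in the open interval $(-K+M+1,\ K-M-1)$. This open interval misses the third factor of every $A_3^\pm(p)$ and is contained in the third factor of every other scaffold box. So intersections between items and the scaffold do not change either.

We next check that pieces of different groups are now disjoint. If their colours differ, this follows from (R1). For equal colours we use coordinate 3.

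- The intervals of item $i$ lie in $[8a_i-2,\ 8(a_i+s_i)+2]$. These ranges are pairwise disjoint and miss the intervals of all $g_h$.
- Among the intervals of the pieces $e_{j'}$, the translated interval of $f_{i,j}$ meets only that of $e_{a_i+j}$. Since $a_i$ is odd, these two pieces have different colours.
- All south pieces belong to the track.

Thus the boxes represent $G$. It remains to exclude containment.

*Two scaffold boxes.* If their types $k,k'$ differ, one is shorter in coordinate $k$ and the other is shorter in coordinate $k'$. If they have the same type and different nodes, their cross-sections are distinct translates of each other. The three boxes of one type at one node are not nested.

*A piece and a scaffold box.* The cross-section of the piece has a side of length $2t+1>6$, so the piece is not inside the scaffold box. The cross-section of the scaffold box contains an axis-parallel segment of length 6 centred at a node. By (R2), no such segment lies in the cross-section of a piece.

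*Two pieces.* Pieces of different colours are not nested, by (R1). Intersecting pieces of equal colour are consecutive $c$'s or consecutive $b$'s, and their intervals are not nested. ∎

## 5. From a representation to a partition

To treat Theorems 1 and 3 together, call a box representation of $G$ in $\mathbb R^{qd}$ *$q$-fold* if $|\sigma(u,v)|\ge q$ for all distinct non-adjacent $u,v$. A 1-fold representation is just a representation in $\mathbb R^d$.

**Proposition 8.** If $G$ has a $q$-fold representation for some integer $q\ge1$, then the 3-Partition instance has a solution.

Fix such a representation. It need not resemble the model boxes. From now on, we use the model boxes only to read off adjacencies in $G$.

### 5.1 The scaffold determines the coordinates

A *test pair of type $k$ at an inner node $p$* is a pair of non-adjacent scaffold vertices of type $k$ whose nodes are both within distance 1 of $p$.

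Every inner node $p$ has a test pair of every type. For $k\ge3$, take $A_k^-(p)$ and $A_k^+(p)$. For $k=1,2$, choose $\delta\in\{(1,1),(1,-1)\}$ so that $p-\delta$ and $p+\delta$ are nodes, and take $Y_k(p-\delta)$ and $Y_k(p+\delta)$.

**Lemma 9.** The coordinates can be partitioned into sets $D_1,\dots,D_d$ of size $q$ such that $\sigma(u,v)=D_k$ for every test pair $u,v$ of type $k$.

*Proof.* Consider test pairs of different types at inner nodes $p,p'$ at distance at most 1, allowing $p=p'$. The nodes of the first pair are within distance 3 of those of the second. By (S) and Lemma 4, the two pairs have disjoint sets $\sigma$.

Choose one test pair of each type at some inner node $p$. Their sets $D_1,\dots,D_d$ are pairwise disjoint and have size at least $q$. They therefore have size exactly $q$ and partition the $qd$ coordinates.

Now take any test pair of type $k$ at an inner node within distance 1 of $p$. Its set avoids every $D_{k'}$ with $k'\ne k$ and has size at least $q$, so it equals $D_k$. The lemma follows because the inner nodes are connected. ∎

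A *guide of type $k$* is a sequence of scaffold vertices of type $k$ in which consecutive vertices are adjacent and vertices two positions apart form a test pair. By Lemma 9, a guide of type $k$ projects to a chain in every coordinate in $D_k$.

We use the following guides. Their defining properties are immediate from the table in §3.1.
$$\Gamma_1:\quad Y_1(j,|j|),\qquad j=-M,\dots,M;$$
$$\Gamma_2:\quad Y_2(\varphi(j),j),\qquad j=0,\dots,2M;$$
and, for $k\ge3$ and $0\le t\le M$,
$$\Gamma_k(t):\quad A_k^-(0,0),\dots,A_k^-(t,t),\ C_k(t,t),\ A_k^+(t,t),\dots,A_k^+(0,0).$$
The guide $\Gamma_k(t)$ runs along the diagonal nodes $(j,j)$ and back.

### 5.2 Removing the coordinates outside $D_3$

**Lemma 10.** In every coordinate outside $D_3$, the intervals of all pieces of one colour have a common point.

*Proof.* We treat north pieces. The arguments for the other colours are obtained by reflecting or exchanging the first two model coordinates, which are symmetries of the scaffold.

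Let $v$ be a north piece of layer $t$, so $4\le t\le M-4$. By (R2), $v$ is adjacent to every scaffold vertex of type other than 3 at the nodes $(\pm t,t)$ and $(\pm t,2M-t)$. Apply Lemma 5 and the gap principle in a coordinate belonging to $D_k$.

- If $k=1$, then $v$ meets the members of $\Gamma_1$ with indices $-t$ and $t$. Its interval therefore contains that of $Y_1(0,0)$.
- If $k=2$, then $v$ meets the members of $\Gamma_2$ with indices $t$ and $2M-t$. Its interval therefore contains that of $Y_2(M,M)$.
- If $k\ge4$, then $v$ meets $A_k^-(t,t)$ and $A_k^+(t,t)$ in $\Gamma_k(M)$. Its interval therefore contains that of $C_k(M,M)$.

In each case the contained interval does not depend on $v$. ∎

If $u,v$ are non-adjacent pieces of one colour, Lemma 10 gives $\sigma(u,v)\subseteq D_3$. Since $|\sigma(u,v)|\ge q=|D_3|$, equality holds.

Fix one coordinate in $D_3$, and let $X(v)$ be the interval of $v$ in that coordinate. Adjacent vertices have intersecting intervals, and we have just proved:

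**(∗)** Non-adjacent pieces of the same colour have disjoint intervals $X(\cdot)$.

### 5.3 Proof of Proposition 8

**Markers.** By (∗), the intervals $X(c_k)$ form a chain. Reflect the line so that this chain is increasing. For $-1\le j\le L+2$, choose a point $\mu_j$ strictly between $X(c_{2j-2})$ and $X(c_{2j})$. These points increase with $j$. We call them *markers*.

The piece $e_j$ is adjacent to $c_{2j-2}$ and $c_{2j+2}$: the model intervals meet, the colours are perpendicular, and the layers differ by 1. By the gap principle,
$$[\mu_j,\mu_{j+1}]\subseteq X(e_j)\qquad(-1\le j\le L+1).\tag{1}$$

**Bins.** Let $0\le h\le m$ and $j=hP$. By (∗), the intervals $X(e_{j-1})$ and $X(e_{j+1})$ are disjoint. By (1), the first contains $\mu_j$ and the second contains $\mu_{j+1}$. The piece $g_h$ is adjacent to both $e_{j-1}$ and $e_{j+1}$, so it covers the gap between them. Hence there is a point
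$$\gamma_h\in X(g_h)\quad\text{with}\quad\mu_{hP}<\gamma_h<\mu_{hP+1}.$$
Each of the $m$ *bins* $(\gamma_h,\gamma_{h+1})$ contains exactly $P$ markers.

**Every item lies in a bin.** Let $H_i=\bigcup_kX(b_{i,k})$. This is an interval, since consecutive $b_{i,k}$ are adjacent. By (∗), the intervals $H_1,\dots,H_n,X(g_0),\dots,X(g_m)$ are pairwise disjoint.

Put $t'=t_0+L$. By (R2) and the model intervals:

- $g_0$ is adjacent to $A_3^-(t_0,t_0)$;
- $b_{i,0}$ is adjacent to $C_3(t_i,t_i)$;
- $g_m$ is adjacent to $A_3^+(t',t')$.

Since $t_0<t'<t_i$, these three scaffold vertices occur in this order in $\Gamma_3(t_i)$, at least two positions apart. By Lemma 5, some point of $H_i$ lies between a point of $X(g_0)$ and a point of $X(g_m)$.

These three intervals are disjoint, so all of $H_i$ lies between $X(g_0)$ and $X(g_m)$. In particular $H_i\subset(\gamma_0,\gamma_m)$. Since $H_i$ contains no $\gamma_h$, it lies in a single bin.

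**Item $i$ covers at least $s_i$ markers.** The pieces $f_{i,j}$ and $b_{i,2j}$ are adjacent, so we may choose
$$\xi_j\in X(f_{i,j})\cap X(b_{i,2j})\qquad(0\le j\le s_i).$$
By (∗), the intervals $X(b_{i,k})$ form a chain. Hence $\xi_0,\dots,\xi_{s_i}$ is a strictly monotone sequence in $H_i\subset(\mu_0,\mu_{L+1})$.

Suppose that no marker lies strictly between $\xi_j$ and $\xi_{j+1}$. Then both points lie in one interval $[\mu_a,\mu_{a+1}]$, and so in $X(e_a)$ by (1). One of $f_{i,j}$ and $f_{i,j+1}$ has the same colour as $e_a$, and neither is adjacent to $e_a$. This contradicts (∗). So $H_i$ contains at least $s_i$ markers.

**Counting.** The $H_i$ are disjoint, so the sizes of the items in one bin sum to at most $P=B+6$. This sum and $B$ are multiples of 8, so the sum is at most $B$. The total size is $mB$, so every bin has sum exactly $B$. ∎

**Proof of Theorem 1.** The problem is in NP, since interval endpoints may be taken from $\{1,\dots,2|V(G)|\}$. Hardness follows from Lemma 6, Proposition 7, and Proposition 8 with $q=1$. ∎

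## 6. Poset dimension

The *dimension* of a finite poset is the least number of linear extensions whose intersection is the poset. Equivalently, it is the least $k$ such that the poset embeds in $\mathbb R^k$ with the coordinatewise order.

We use the extended double cover of $G$, whose dimension was related to boxicity by Adiga, Bhowmick and Chandran [1].

**Proof of Theorem 3.** Membership in NP is clear. Let $G$ be the graph of §3. Let $\Pi$ be the poset with elements $v^-,v^+$ for $v\in V(G)$, whose only strict relations are
$$u^-<v^+\quad\text{when } u=v \text{ or } uv\in E(G).$$
It has height two. Replacing each $v$ by $v^-,v^+$ in the ordering of Lemma 6 shows that its cover graph has bandwidth at most $1600d+1$.

Suppose the 3-Partition instance has a solution. Take the boxes of Proposition 7, and let $\mathbf l_v,\mathbf r_v\in\mathbb R^d$ be the lower and upper corners of the box of $v$. Map
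$$v^-\mapsto(\mathbf l_v,-\mathbf r_v),\qquad v^+\mapsto(\mathbf r_v,-\mathbf l_v).$$
In the coordinatewise order on the images:

- $u^-\le v^+$ holds exactly when the two boxes intersect;
- for $u\ne v$, either $u^-\le v^-$ or $u^+\le v^+$ would make one box contain the other;
- $u^+\le v^-$ would make both boxes single points.

The last two cases are excluded by Proposition 7. So the map is an embedding, and $\dim\Pi\le2d$.

Conversely, suppose that $\Pi$ is the intersection of $2d$ linear extensions, with repetitions allowed. In each extension, give $v$ the interval from the position of $v^-$ to the position of $v^+$. Adjacent vertices receive intersecting intervals in every extension.

Let $u,v$ be distinct and non-adjacent. Since $u^+$ and $v^-$ are incomparable, some extension puts the interval of $u$ entirely before that of $v$. By symmetry, another extension puts the interval of $v$ entirely before that of $u$. We have a 2-fold representation of $G$, and Proposition 8 gives a solution. ∎

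## 7. Dimension two

We prove Theorem 2 by describing rectangle representations through local constraints. We may assume that $G$ is connected.

### 7.1 Diagrams

A *dart* is an edge with an orientation. A *diagram* is a connected simple graph of minimum degree at least 2 in which every dart has a direction: left, right, up or down. Reverse darts must have opposite directions, and darts leaving one vertex must have different directions. We call the vertices of a diagram *points*.

For a dart $e$, let $\operatorname{next}(e)$ be the dart that continues $e$ by turning left if possible, otherwise going straight, and otherwise turning right. Put $\operatorname{turn}(e)=1,0,-1$ in these three cases. The map $\operatorname{next}$ is a permutation of the darts. Its orbits are the *faces* of the rotation system given by the directions.

A diagram is *valid* if one face has total turn $-4$ and all other faces have total turn $4$. A diagram drawn in the plane without crossings, with the prescribed directions, is valid. The converse rests on the following theorem.

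**Theorem (Tamassia [14]).** Let a connected plane graph of maximum degree at most 4 have a value $\alpha\in\{1,2,3,4\}$ assigned to each angle. Suppose that the values at each vertex sum to 4, and that $\sum(2-\alpha)$ equals $4$ on every inner face and $-4$ on the outer face. Then the graph has a plane drawing with this embedding in which every edge is a horizontal or vertical segment and each angle measures $\alpha\cdot90^\circ$.

In a diagram, the turns at a point of degree $k$ sum to $2k-4$. For a valid diagram with $V$ points, $E$ edges and $F$ faces, this gives
$$4E-4V=4(F-1)-4,$$
that is, $V-E+F=2$. So the rotation system is planar, and Tamassia's theorem applies. After rotating the drawing, we conclude that **every valid diagram has a plane drawing with the prescribed directions**.

### 7.2 Certificates

A *ladder* is the diagram of the boundary of a rectangle together with some horizontal chords, with edges possibly subdivided. Put $c=(4\Delta+2)(\Delta+2)$.

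A *certificate* for $G$ consists of a diagram $\mathcal D$ and a set $S(a)\subseteq V(G)$ for each point $a$. The diagram is a union of edge-disjoint ladders $\Lambda_v$, one for each $v\in V(G)$. Each $\Lambda_v$ has at most $c$ points, and we write $Z_v$ for its boundary cycle. We require:

1. Every point is in at most two ladders. Distinct ladders $\Lambda_u,\Lambda_v$ share a point if and only if $uv\in E(G)$.
2. If $a\in\Lambda_u$, then $S(a)$ is contained in the closed neighbourhood $N[u]$.
3. For each dart $(a,b)$, we have $v\in S(b)$ in both of the following cases:
   - $a\in Z_v$ and the dart points to the inner side of $Z_v$;
   - $a\notin Z_v$ and $v\in S(a)$.
4. $\mathcal D$ is valid.

Whether a dart points to the inner side of $Z_v$ is determined by its direction and the directions in $\Lambda_v$.

**Lemma 11.** $G$ has a certificate if and only if $\operatorname{box}(G)\le2$.

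*Proof.* Suppose that rectangles $R_v$ represent $G$. Enlarge them slightly so that all sides lie on different lines. Whenever $R_u\subset R_v$ with $u\ne v$, add to $R_v$ a horizontal chord through the interior of $R_u$, at a height not used before. Let $\Lambda_v$ consist of the boundary of $R_v$ and its chords.

Two ladders now meet exactly when their rectangles do. They meet only in proper crossings, and no three pass through one point. Make every crossing a point of the diagram. A ladder has at most $2(\Delta+2)$ corners and chord ends, and at most $4(\Delta+2)$ crossings with each neighbour. It therefore has at most $c$ points.

The union of the ladders is a connected plane diagram, so it is valid. The sets $S(a)=\{v:a\in R_v\}$ satisfy conditions 2 and 3.

Conversely, draw the diagram of a certificate in the plane. Each $Z_v$ bounds a rectangle $R_v$ that contains $\Lambda_v$. By condition 1, adjacent vertices get intersecting rectangles, and non-adjacent vertices get disjoint boundaries.

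It remains to exclude that $Z_u$ lies strictly inside $R_v$ for non-adjacent $u,v$. If it does, take a shortest path in $\mathcal D$ from $Z_v$ to $Z_u$. All its points except the first are strictly inside $R_v$, so its first dart points inward. By condition 3, its last point $b$ has $v\in S(b)$. Since $b\in\Lambda_u$, this contradicts condition 2. ∎

### 7.3 Proof of Theorem 2

Name the points that lie only in $\Lambda_v$ by pairs $(v,i)$, and the points shared by $\Lambda_u$ and $\Lambda_v$ by pairs $(\{u,v\},i)$, where $1\le i\le c$. Name darts by ordered pairs of point names. There are polynomially many names, and a certificate has at most $T=4c|V(G)|$ darts.

We first replace condition 4 by local conditions. Try all choices of a dart name $e_0$ and of the ladder required to contain it. Label each dart $e$ with a dart name $\rho(e)$ and two integers $\nu(e),\eta(e)\in[-T,T]$. Require $\rho(e_0)=e_0$. For each dart $e$, with $e'=\operatorname{next}(e)$, require:

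- $\rho(e')=\rho(e)$;
- if $e'\ne\rho(e)$, then $\nu(e')=\nu(e)+1$ and $\eta(e')=\eta(e)+\operatorname{turn}(e)$;
- if $e'=\rho(e)$, then $\eta(e')=\eta(e)+\operatorname{turn}(e)-\tau$, where $\tau=-4$ if $e'=e_0$ and $\tau=4$ otherwise.

The label $\rho$ is constant on each face. The counter $\nu$ cannot increase all the way around a face, so each face contains the dart named by its label. Summing the equations for $\eta$ shows that the face of $e_0$ has total turn $-4$ and every other face has total turn $4$.

Conversely, every valid diagram has such labels. Choose one root dart in each face, let $e_0$ be the root of the face of turn $-4$, and let $\nu$ and $\eta$ count steps and turns from the root.

Now introduce one variable for each $v\in V(G)$. Its value records the ladder $\Lambda_v$ with its point names and directions, the sets $S(a)$ at its points, and the labels of its darts. For fixed $\Delta$, each variable has polynomially many possible values.

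Every requirement concerning a point or dart of $\Lambda_u$ can be checked from the variables in $N[u]$. This includes the diagram axioms, agreement between ladders on shared points, conditions 1–3, and the label rules. Connectivity of $\mathcal D$ follows from condition 1, since $G$ is connected. So we have a constraint satisfaction problem with one constraint on each set $N[u]$.

Take a tree decomposition of $G$ of width at most $w$, and replace every bag by its closed neighbourhood. The result is a tree decomposition with bags of size at most $(w+1)(\Delta+1)$, and each $N[u]$ lies in a bag. Standard dynamic programming over the assignments to each bag [9] solves the constraint problem in polynomial time. By Lemma 11, this decides whether $\operatorname{box}(G)\le2$. ∎

## 8. Remaining questions

The constants in Theorems 1 and 3 have not been optimized, and the least treewidth at which boxicity becomes NP-hard is not determined here. Theorem 2 uses the degree bound, so it leaves open the recognition of boxicity 2 on graphs of bounded treewidth and unbounded degree.
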